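# Unique destabilization of twisted links by counting crossings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourgoin proved that every stable equivalence class of links in oriented thickenings of closed, possibly non-orientable, surfaces has a unique irreducible representative. This extends Kuperberg's theorem on virtual links. We give a short proof that never intersects two destabilizing surfaces or curves. Take a diagram with the fewest crossings in its isotopy class, and cap off its regular neighbourhood. One lift to a covering space shows that every destabilization of the link can be destabilized further to this same object. Uniqueness follows at once.

## 1. Introduction

We prove the following theorem, which is Theorem 1 of [2] together with its Corollary 1. The terms are defined in Section 2. Surfaces may be non-orientable or disconnected, and links may be split.

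**Theorem (Bourgoin).** *Every stable equivalence class of links in oriented thickenings of closed surfaces has exactly one irreducible representative, up to isomorphism. It is a descendant of every representative, and it is the only representative of least Euler genus 2 − χ.*

### Earlier proofs

Kuperberg [9] proved the theorem for oriented surfaces. He admits spheres and discs as destabilizing surfaces alongside annuli, puts two such surfaces in general position, and removes each type of intersection curve by surgery. He also notes that the result follows from the Jaco–Shalen–Johannson theorem. Hog-Angeloni and Matveev [7, Theorem 14] recast the result in their theory of roots. Bourgoin [2] extends Kuperberg's argument to Möbius bands, which leads to nine types of intersection curve.

Chernov and Sadykov [4] proved a Legendrian analogue over oriented surfaces. They make two destabilizing curves geodesic, use a covering space to move the link off both, and finish with a Kuperberg-style induction on the intersections of the two curves.

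### What is new

The new step is the Proposition in Section 3: *a diagram with the fewest crossings gives a common descendant of all destabilizations at once.* Its proof involves only one destabilizing curve. It therefore needs no classification of intersections, no induction on their number, no check that a surgered surface is still vertical and essential, and no hyperbolic geometry. Non-orientable surfaces need no separate argument.

As a by-product, a minimal-crossing diagram of a twisted link realizes its least Euler genus. The corresponding result is due to Manturov [10] for virtual knots and to Boden and Rushworth [1] for virtual links.

Several ingredients are borrowed. For homotopically non-trivial curves in oriented surfaces, the covering space below and the device of shrinking it back into the surface appear in [4]. The idea of deleting crossings comes from Manturov's parity projection [10]. Boden and Rushworth [1] realize that projection by lifting to a double cover. They use Kuperberg's theorem as an input, whereas here the crossing count proves it. The closing induction is Newman's diamond argument [11].

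## 2. Definitions and standard facts

We work in the smooth category.

**Thickenings.** The oriented thickening of a surface S is its orientation I-bundle

$$M(S)=\{(x,o,t): x\in S,\ o\text{ an orientation of }T_xS,\ t\in[-1,1]\}\,/\,(x,o,t)\sim(x,-o,-t).$$

It is oriented by o followed by the t-direction, and π: M(S) → S denotes the projection. Any other choice of orientation is carried to this one by reflecting the fibres over some components.

A local diffeomorphism of surfaces induces an orientation-preserving bundle map of their thickenings, which we denote by the same letter. Coverings induce coverings, and embeddings induce embeddings.

A *link over S* is a closed oriented 1-manifold L in the interior of M(S). We call (S, L) a *pair* if S is closed and each component of S meets π(L). Two pairs are *isomorphic* if a diffeomorphism of the surfaces, followed by an isotopy in the thickening, carries one link to the other.

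**Destabilization.** Let c be a simple closed curve in S − π(L). Cut S along c and cap the new boundary with discs, obtaining a closed surface $S_c$. Discarding any component that misses π(L) gives a new pair, the *destabilization* along c. The link may be isotoped first, so this includes destabilization along every topologically vertical annulus or Möbius band in the sense of [2].

Destabilizing along a one-sided curve has the same effect as destabilizing along the boundary of its Möbius neighbourhood, since the resulting empty projective plane is discarded. **We therefore take all destabilizing curves to be two-sided.**

A *descendant* of a pair is the result of a finite, possibly empty, sequence of isomorphisms and destabilizations. These operations generate *stable equivalence*.

A destabilization is *trivial* if c bounds a disc missing π(L), or equivalently if the annulus π⁻¹(c) cuts off a ball missing L. A trivial destabilization does not change the isomorphism class. A pair is *irreducible* if it has no non-trivial destabilization, even after an isotopy of the link.

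Cutting and capping raises χ by 2. At most one component is then discarded, and it is a sphere only if the destabilization is trivial. Moreover, if L has n components then S has at most n components. Hence

$$\text{a non-trivial destabilization strictly increases }\chi(S),\qquad\text{and}\qquad \chi(S)\le 2n. \tag{1}$$

**Diagrams.** A link K over S is *generic* if π restricts to an immersion of K whose only multiple points are transverse double points. Every link is isotopic to a generic one. A *crossing* is an unordered pair of distinct points of K in the same fibre, and cr(K) is the number of crossings. A generic link is *minimal* if it has the fewest crossings among the generic links isotopic to it in M(S).

For generic K, take a thin regular neighbourhood N of π(K) and cap all its boundary circles with discs. This surface, with the link K over it, is the *Carter pair* C(K); compare [3, 8]. Its isomorphism class does not depend on N. Destabilizing along the circles of ∂N in turn shows that

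$$C(K)\text{ is a descendant of }(S,K). \tag{2}$$

**Standard facts.** Besides homotopy lifting and isotopy extension, we use three textbook facts.

* **(F1)** A connected orientable surface without boundary whose fundamental group is cyclic is a sphere with at most two punctures.

* **(F2)** A null-homotopic simple closed curve in a surface bounds a disc [5, Theorem 1.7].

* **(F3)** Split union with a classical link is well defined. Precisely, let J be a link in an oriented 3-manifold M, let M₀ be a component of M, and let Q be a link in S³. Choose a ball B ⊂ S³ containing Q in its interior, and an orientation-preserving embedding φ: B → int M₀ − J. Then the isotopy class of J ∪ φ(Q) depends only on M₀ and the isotopy classes of J and Q.

Fact (F3) follows from the disc theorem, which says that any two orientation-preserving embeddings of a ball in the interior of a connected oriented 3-manifold are related by a compactly supported ambient isotopy [6, Chapter 8, Theorem 3.1]. Indeed, isotopy extension handles a change of J, and the disc theorem in M₀ − J handles a change of φ. If Q is isotopic to Q′ ⊂ B′, an ambient isotopy of S³ carries Q to Q′. By the disc theorem for the complementary balls in S³ − Q′, it can be chosen to carry B to B′. So changing (B, Q) amounts to changing φ.

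## 3. A common descendant

**Proposition.** *Let (S, K) be a pair with K minimal. Let L be any link isotopic to K, and let Y be the destabilization of (S, L) along any curve c. Then C(K) is a descendant of Y.*

**Proof.**

**Step 1. After at most one point is removed from each cap, $S_c$ covers S.**

Let A be the connected covering space of the component of S containing c that corresponds to the cyclic subgroup generated by c. The curve c lifts homeomorphically to a simple closed curve $\tilde c\subset A$ that generates π₁(A).

Since c is two-sided, A is orientable. By (F1), $\tilde c$ divides A into two discs, each with at most one puncture. If c is not null-homotopic, both discs are punctured.

Call the sides of c left and right, and label the sides of $\tilde c$ correspondingly. Cut S ⊔ A along c and $\tilde c$. Reglue crosswise, joining the left side of each curve to the right side of the other, and call the result $\tilde S$. The covering S ⊔ A → S induces a map

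$$p:\tilde S\to S.$$

This is again a covering. Over a small disc meeting c we have only exchanged the halves of two sheets, and elsewhere nothing has changed.

By construction, $\tilde S$ is S cut along c with the two possibly punctured discs attached. We may therefore write

$$S-c\ \subset\ \tilde S\ \subset\ S_c,$$

and p is the identity on S − c. In particular, L is also a link over $\tilde S$.

**Step 2. Lift the isotopy.**

Let $h_t:L\to M(S)$ be an isotopy from the inclusion to an embedding with image K. Lift it to $\tilde h_t:L\to M(\tilde S)$, starting at the inclusion. Each $\tilde h_t$ is an embedding, because $p\circ\tilde h_t=h_t$ is one. Thus

$$\tilde K=\tilde h_1(L)$$

is isotopic to L over $\tilde S$, and hence over $S_c$. So $\tilde K$ represents Y.

The map p carries $\tilde K$ bijectively onto K, takes fibres to fibres, and is a local diffeomorphism. Hence $\tilde K$ is generic, and p maps its crossings injectively to crossings of K.

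**Step 3. No crossing is lost.**

We exhibit a generic link over S that is isotopic to L and has exactly $\operatorname{cr}(\tilde K)$ crossings.

Suppose first that c is not null-homotopic. Then $\tilde S$ is S cut along c with a half-open collar attached to each boundary circle. Shrinking the collars gives a diffeomorphism $e:\tilde S\to S-c$ that is the identity near π(L). Then $e\circ\tilde h_t$ is an isotopy over S from L to $e(\tilde K)$, which is the required link.

Otherwise c bounds a disc D, by (F2). Write L = L₀ ∪ L₁, where L₀ is the part over D. Then $S_c=S^2\sqcup S$, with L₀ over the sphere and L₁ over S. Correspondingly $\tilde K=K_0\cup K_1$, where K₀ is isotopic to L₀ in M(S²) ⊂ S³, and K₁ is isotopic to L₁ in M(S).

Choose a disc in S² containing π(K₀) in its interior. Let e embed this disc in S − π(K₁), within the component of S containing D. The link e(K₀) ∪ K₁ has $\operatorname{cr}(\tilde K)$ crossings. It is the split union of K₁ with K₀, while L is the split union of L₁ with L₀. By (F3) the two links are isotopic, as required.

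In both cases the minimality of K gives $\operatorname{cr}(\tilde K)\ge \operatorname{cr}(K)$. So the injection of crossings in Step 2 is a bijection.

**Step 4. The two Carter pairs agree.**

By Step 3, two points of K in the same fibre always lift to two points of $\tilde K$ in the same fibre. This says that p is injective on $\pi(\tilde K)$.

A local diffeomorphism that is injective on a compact set is injective on a neighbourhood of that set. Therefore p maps a thin regular neighbourhood of $\pi(\tilde K)$ diffeomorphically onto one of π(K), and it carries $\tilde K$ to K. Extending over the capping discs gives

$$C(\tilde K)\cong C(K).$$

Since $\tilde K$ represents Y, this pair is a descendant of Y by (2). ∎

## 4. Proof of the Theorem

Consider pairs up to isomorphism, and fix the number n of link components. We show that every pair X = (S, L) has exactly one irreducible descendant r(X). We use induction on 2n − χ(S), which is non-negative by (1).

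If X is irreducible, it is its own only descendant.

Otherwise, fix a minimal link K isotopic to L. Let Y be any non-trivial destabilization of X, performed after any isotopy. By the Proposition, C(K) is a descendant of Y. By (1), the induction hypothesis applies to both Y and C(K), so

$$r(Y)=r(C(K)).$$

The right-hand side does not depend on Y. Every irreducible descendant of X is a descendant of some such Y. Hence r(C(K)) is the only irreducible descendant of X, which completes the induction.

If Y is any destabilization of X, then r(Y) is an irreducible descendant of X, so r(Y) = r(X). Thus r is constant on each stable equivalence class. Since r fixes irreducible pairs, each class contains exactly one, and it is a descendant of every member of the class. By (1), every other member has strictly larger Euler genus. ∎

## 5. Two consequences

**Corollary.** *If K has the fewest crossings among all generic links in its stable equivalence class, then C(K) is the irreducible representative. In particular, it has the least Euler genus.*

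**Proof.** Regarded as a link over the surface of C(K), the link K is minimal, and its Carter pair is C(K) itself. By the Proposition, C(K) is a descendant of each of its own destabilizations. By (1), all of them are trivial. ∎

**Kuperberg's theorem.** Suppose that all surfaces are oriented and that isomorphisms must preserve their orientations, so that M(S) = S × I with a distinguished top and bottom. Orient A by pulling back the orientation of S, and choose the disc embedding in Step 3 to preserve orientation. All maps of surfaces in the proof then preserve orientation. The same proof therefore gives Kuperberg's theorem [9] for virtual links.
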